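\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\bk{{\bf k}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\cL{{\mathcal L}}
\def\cP{{\mathcal P}}
\def\cC{{\mathcal C}}
\def\cB{{\mathcal B}}
\def\cS{{\mathcal S}}
\def\cG{{\mathcal G}}
\def\G{{\sf G}}
\def\Aut{{\rm Aut}}
\def\id{{\rm id}}
\def\yes{{\sf yes}}
\def\no{{\sf no}}

\begin{document}
\pagestyle{plain}

\title{NONABELIAN COHERENCE CONSTRAINTS FOR OPERADS AND CATEGORIES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Markl and Shnider attached to an operad a homological invariant, the space of coherence constraints, and asserted that any basis of it yields a categorical coherence theorem. For a Koszul operad $\cP$ this would mean that $\dim\cP^!(4)$ diagrams in four variables suffice.

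We replace their invariant by a family of groups of which it is the abelianization. For every presented set operad without constants or unary operations, these groups tell exactly which sets of diagrams imply coherence, and how many diagrams are needed. The homological criterion is false in general, and we find the exact class of automorphism groups for which it holds.

We then classify the families of groups that Koszul operads produce beyond arity four. In particular, every computable sequence of finitely presented superperfect groups occurs. So a finitely presented operad that is Koszul over every field may have no finite coherence theorem, and the existence of one is a $\Sigma^0_3$-complete problem even for such operads.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cC$ be a category with a bifunctor $\otimes$ and a natural isomorphism
\[
a:X\otimes(Y\otimes Z)\longrightarrow(X\otimes Y)\otimes Z.
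\]
Mac Lane~\cite{ML} proved that all diagrams made of instances of $a$ commute as soon as the pentagon does. Any presentation of a set operad $\cL$ leads to a question of the same kind. One turns the generators into functors and the relations into natural isomorphisms, and asks which diagrams force all the others to commute. We call such a set of diagrams \emph{complete}.

Markl and Shnider~\cite{MS} approached the question through the second syzygies of the linear span $\cP$ of $\cL$, which they called coherence constraints. They showed that for a Koszul operad these form a space of dimension $\dim\cP^!(4)$, concentrated in arity four \cite[Theorem~7]{MS}. Their coherence theorem \cite[Theorem~15]{MS} states that diagrams forming a basis of the integral coherence constraints are complete, and that $\dim\cP^!(4)$ diagrams suffice in the Koszul case. The proof uses, in \cite[Proposition~14]{MS}, that closed paths forming a homology basis of a graph generate its fundamental group. This is not so, and both assertions of the coherence theorem fail (Examples~\ref{dias} and~\ref{hemi}).

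In Definition~\ref{gamma} we attach a \emph{constraint group} $\Gamma_p$ to each operation $p$ of $\cL$. Up to a free factor, it is the free product of the fundamental groups of the components of a complex $\Delta_p$ that does not depend on the presentation. Theorem~\ref{exact} says that a set of diagrams is complete if and only if it normally generates every $\Gamma_p$, and gives the least size of such a set. The operad need not be Koszul, quadratic, finitely presented or nonsymmetric. For quadratic operads, $\dim\cP^!(4)$ is always a lower bound, and Theorem~\ref{count} gives the correction term. Theorem~\ref{range} shows that the homological criterion is valid for categories with locally indicable automorphism groups, and for no larger class of groups.

One might still hope that Koszulness guarantees \emph{some} finite coherence theorem. Our main result, Theorem~\ref{classification}, determines how much Koszulness says about the groups $\Gamma_p$. Their first homology vanishes from arity five on, their second homology vanishes from arity six on, and their presentations can be computed. Every list of groups with these properties occurs. A Koszul operad may require exponentially many new diagrams in each large arity (Example~\ref{exponential}), and the natural decision problems about coherence are as hard for Koszul operads as for arbitrary ones (Corollary~\ref{complexity}).

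The description of coherence as simple connectivity of a complex of derivations is well known; see Squier, Otto and Kobayashi~\cite{SOK}, Guiraud and Malbos~\cite{GM}, and Curien and Laplante-Anfossi~\cite{CL}. The closest result to Theorem~\ref{exact} is due to Barkan \cite[Theorem~C]{Ba}. He bounds the arity of the coherence data of an $\infty$-operad by the connectivity of its partition complexes, of which our $\Delta_p$ are tree versions (compare~\cite{HM}). The sufficiency part of Corollary~\ref{finite} is thus essentially his. Section~\ref{coherence} adds the converse, the criterion for an individual set of diagrams, and the exact count.

Koszulness was related to the homology of factorization complexes by Polo~\cite{Po} and Woodcock~\cite{Wo} for posets, by Vallette~\cite{Va} for operads, and by Favero and Layeghi~\cite{FL} for categories. For general finitely presented monoids, Pride and Otto~\cite{PO} separated homotopical from homological finiteness of the relations among relations, and the former is undecidable even when the word problem is easy~\cite{OS}. We know of no earlier result of either kind under a Koszul hypothesis, nor of an earlier realization theorem like Theorem~\ref{classification}. The theorem of~\cite{MS} on quantizations is not considered here.

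\section{Operads and constraint groups}

We write $[n]=\{1,\dots,n\}$. As in~\cite{MS}, operads have no constants and no unary operations except the identity. We write $\cL(S)$ for the set of operations with inputs indexed by a finite set $S$.

Let $B$ be a set of symbols of arities $\geq2$. A \emph{term} on $S$ is a planar rooted tree whose vertices are labelled by symbols of the appropriate arities and whose leaves are labelled bijectively by $S$. Let $K$ be a set of \emph{relations}. Each $r\in K$ has an arity $m\geq2$ and two sides $\xi(r),\eta(r)$, which are terms on $[m]$.

The graph $\G(S)$ has the terms on $S$ as vertices. Its edges are the terms in the symbols $B\sqcup K$ with exactly one label $r\in K$. The ends of such an edge are obtained by substituting $\xi(r)$ and $\eta(r)$ for $r$. The operad $\cL=\langle B;K\rangle$ is given by $\cL(S)=\pi_0\G(S)$, and $\G_p$ denotes the component corresponding to $p$. Every operad has such a presentation, symmetries of generators being counted as relations. The group $\Sigma_n$ acts on $\G(n)=\G([n])$ by \emph{relabelling} the leaves.

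The presentation is \emph{non-$\Sigma$} if both sides of each relation have their leaves in the natural order. In this case we list only operations and terms with leaves in the natural order, that is, one from each $\Sigma_n$-orbit. We then recover the Tel-A-graphs of~\cite{MS}.

\begin{definition}
Let $p\in\cL(n)$, $n\geq2$. A $d$-simplex of the \emph{decomposition complex} $\Delta_p$ is a non-planar rooted tree with leaf set $[n]$ and $d+1$ inner edges, in which each vertex $v$ has at least two inputs and carries a label $q_v\in\cL({\rm in}(v))$, the composite of the labels being $p$. Faces are obtained by contracting inner edges and composing labels.
\end{definition}

An inner edge is determined by the set of leaves above it. Hence the faces of a simplex are distinct, and $\Delta_p$ is a regular cell complex of dimension at most $n-3$. Let $\cS$ be its poset of simplices.

Let $\G'_p\subset\G_p$ be the subgraph of those cells (vertices or edges) whose tree has an inner edge. Replacing the labels of such a cell $c$ by their values in $\cL$ gives a simplex $\sigma(c)\in\cS$. If $t$ is an end of an edge $e$ of $\G'_p$, then $\sigma(e)\leq\sigma(t)$. So, for $\sigma\in\cS$, the cells with $\sigma(c)\geq\sigma$ form a subgraph $\G_\sigma$. Cutting along the inner edges of $\sigma$ identifies $\G_\sigma$ with the Cartesian product of the graphs $\G_{q_v}$. In particular, $\G_\sigma$ is nonempty and connected.

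\begin{definition}\label{gamma}
A closed path in $\G_p$ is \emph{decomposable} if it lies in $\G_x$ for some vertex $x$ of $\Delta_p$. The \emph{constraint group} $\Gamma_p$ is the quotient of $\pi_1\G_p$ by the normal subgroup generated by the decomposable closed paths.
\end{definition}

\begin{proposition}\label{abelian}
For a non-$\Sigma$ presentation, the integral coherence constraints of~\cite{MS} in arity $n$ are $\bigoplus_{p\in\cL(n)}H_1(\Gamma_p;\ZZ)$.
\end{proposition}

\begin{proof}
They are defined as the group of $1$-cycles of $\G(n)$ modulo two kinds of elements. The first are the squares given by trees with two labels from $K$. The second are the composites of cycles with nontrivial terms. Each of these lies in a subgraph $\G_x$, or is a sum of cycles that do; for a square, cut the tree between the two labels from $K$. Conversely, $\G_x$ is a Cartesian product of two graphs, so its cycles are spanned by squares and by cycles in copies of the factors.
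\end{proof}

\begin{proposition}\label{pi1}
The components of $\G'_p$ correspond bijectively to the components $C$ of $\Delta_p$, and $\Gamma_p$ is the free product of the groups $\pi_1C$ and a free group. The latter is the fundamental group of the graph obtained from $\G_p$ by shrinking each component of $\G'_p$ to a point.

In particular, if no generator or relation has the arity of $p$, then $\Delta_p$ is connected and $\Gamma_p\cong\pi_1\Delta_p$.
\end{proposition}

\begin{proof}
Let $\cG$ be the edge-path groupoid of $\G'_p$ modulo decomposable closed paths. Two paths in the same $\G_\sigma$ with the same ends are equal in $\cG$. The fundamental groupoid of $\Delta_p$ is equivalent to the groupoid $\overline\cS$ obtained by inverting all arrows of $\cS$. We show that $\cG$ and $\overline\cS$ are equivalent.

Define $\alpha:\cG\to\overline\cS$ by sending a vertex $t$ to $\sigma(t)$, and an edge $e$ from $t$ to $t'$ to the zigzag $\sigma(t)\geq\sigma(e)\leq\sigma(t')$. A closed path in $\G_x$ goes to a loop in the poset $\cS_{\geq x}$, which has a least element. So $\alpha$ is well defined.

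Choose a vertex $t_\sigma$ in each $\G_\sigma$. Define $\beta:\overline\cS\to\cG$ by sending $\sigma$ to $t_\sigma$, and $\sigma\leq\tau$ to any path from $t_\sigma$ to $t_\tau$ in $\G_\sigma\supset\G_\tau$. Paths in $\G_{\sigma(t)}$ from $t$ to $t_{\sigma(t)}$ give an isomorphism $\id\cong\beta\alpha$, because the naturality square of an edge $e$ lies in $\G_{\sigma(e)}$. The arrows $\sigma\leq\sigma(t_\sigma)$ give an isomorphism $\id\cong\alpha\beta$, because the naturality square of $\sigma\leq\tau$ lies in $\cS_{\geq\sigma}$.

Now attach discs to $\G_p$ along all decomposable closed paths. The result has fundamental group $\Gamma_p$. It arises from a complex with fundamental groupoid $\cG$ by adding vertices and edges, so van Kampen's theorem gives the free product. Under the last hypothesis, $\G'_p=\G_p$.
\end{proof}

\begin{example}\label{classical}
For the associative operad, $\Delta_p$ is the boundary of the polytope dual to the associahedron, a sphere $S^{n-3}$. The only nontrivial constraint group is infinite cyclic and is generated by the pentagon.

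For the commutative operad, presented by commutativity and associativity, $\Delta_p$ is the space of trees. It is homotopy equivalent to a wedge of $(n-1)!$ spheres $S^{n-3}$~\cite{RW}, and for $n=4$ it is the Petersen graph. The constraint groups of arities $2$, $3$, $4$ are free of ranks $1$, $4$, $6$, and all others are trivial.
\end{example}

\section{Coherence for categories}\label{coherence}

A \emph{structure} on a category $\cC$, called a $(B,K)$-structure in~\cite{MS}, consists of a functor $\Phi_b:\cC^m\to\cC$ for each $b\in B$ of arity $m$, and a natural isomorphism $a_r:\Phi_{\xi(r)}\to\Phi_{\eta(r)}$ for each $r\in K$. Here $\Phi_t$ is the composite functor described by a term $t$. A closed path $\gamma$ at $t$ gives an automorphism $a_\gamma$ of $\Phi_t$, and we say that $\gamma$ \emph{commutes} if $a_\gamma=\id$. All relabellings of $\gamma$ then commute too.

A structure is \emph{coherent} if all closed paths commute. A set $\cB$ of closed paths is \emph{complete} if every structure in which its members commute is coherent. We write $\cB_p$ for the set of all relabellings of members of $\cB$ that lie in $\G_p$.

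\begin{lemma}\label{holonomy}
Suppose that all closed paths of arity less than $n$ commute. For $p\in\cL(n)$ and a vertex $t$ of $\G_p$, the map $\gamma\mapsto a_\gamma$ induces a homomorphism $\Gamma_p\to\Aut(\Phi_t)$.
\end{lemma}

\begin{proof}
Each $\G_x$ is a product of two graphs of smaller arity, and the squares of this product commute by naturality. Modulo these squares, a closed path in $\G_x$ is a closed path in the first factor followed by one in the second. Both commute by assumption.
\end{proof}

The next lemma shows that structures impose no further relations on $\Gamma_p$.

\begin{lemma}\label{test}
Let $p\in\cL(n)$ and let $\phi:\Gamma_p\to\Pi$ be a homomorphism of groups. There is a structure on a groupoid, with one automorphism group equal to $\Pi$ and all others trivial, in which a closed path commutes if and only if $\phi$ kills all its relabellings that lie in $\G_p$.
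\end{lemma}

\begin{proof}
Call an edge of $\G_p$ a \emph{root edge} if its label from $K$ is at the root of the tree. Deleting the root edges leaves a subgraph $\G''$. Along a component of $\G''$, the root symbol and the values of the subterms above it are constant. So each component is a point or lies in some $\G_x$.

Extend a spanning forest of $\G''$ to a spanning tree of $\G_p$. For an edge $e$, let $\lambda(e)\in\Pi$ be the value of $\phi$ on the loop determined by $e$ and the tree. Then $\lambda=1$ on $\G''$, and the product of $\lambda$ along a closed path is the value of $\phi$ on that path. Moreover, $\lambda(r(t_1,\dots,t_m))$ depends only on $r\in K$ and on the values of the terms $t_i$ in $\cL$. Indeed, changing $t_i$ along an edge produces a decomposable square whose other two sides lie in $\G''$.

The objects of our groupoid are the elements of $\cL(S)$ for all nonempty $S\subset[n]$, and one more object $*$. The only morphisms other than identities are those of $\Aut(p)=\Pi$. Let $\Phi_b(q_1,\dots,q_m)$ be the composite $b(q_1,\dots,q_m)$ if the $q_i$ are operations on pairwise disjoint sets, and $*$ otherwise. Let $\Phi_b$ send all morphisms to identities. Then $\Phi_{\xi(r)}=\Phi_{\eta(r)}$, and any family of automorphisms of the values of this functor is natural. If its value at $(q_1,\dots,q_m)$ is $p$, choose terms $t_i$ representing $q_i$ and put
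\[
a_r(q_1,\dots,q_m)=\lambda(r(t_1,\dots,t_m)).
\]
All other components of $a_r$ are identities.

Let $\gamma$ be a closed path of arity $m$. The component of $a_\gamma$ at $(q_1,\dots,q_m)$ is trivial unless it is an automorphism of $p$. In that case it is the product of $\lambda$ along $\gamma(t_1,\dots,t_m)$: root edges contribute their $\lambda$ by definition, and other edges contribute $1$. If $m<n$, some $t_i$ has a vertex, and this path is decomposable. If $m=n$, the paths so obtained are exactly the relabellings of $\gamma$ in $\G_p$. The case $m>n$ does not occur.
\end{proof}

Let $w_p$ be the least cardinality of a set of closed paths in $\G_p$ whose translates under the stabilizer of $p$ in $\Sigma_n$ normally generate $\Gamma_p$. In the non-$\Sigma$ case this is the \emph{weight} $w(\Gamma_p)$, the least number of normal generators.

\begin{theorem}\label{exact}
For any presentation $\cL=\langle B;K\rangle$, a set $\cB$ is complete if and only if $\cB_p$ normally generates $\Gamma_p$ for every $p$. The least cardinality of a complete set is $\sum w_p$, where $p$ runs over representatives of the orbits of the symmetric groups.
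\end{theorem}

\begin{proof}
Sufficiency follows from Lemma~\ref{holonomy} by induction on the arity. Suppose that the quotient $\Pi$ of some $\Gamma_p$ by the normal closure of $\cB_p$ is nontrivial. Lemma~\ref{test}, applied to $\Gamma_p\to\Pi$, gives an incoherent structure in which all members of $\cB$ commute. The count follows because each closed path contributes to exactly one orbit.
\end{proof}

Together with Proposition~\ref{pi1}, this gives the following.

\begin{corollary}\label{finite}
Let $B$ and $K$ be finite, with arities at most $N$. The closed paths of arity at most $N$ form a complete set if and only if $\Delta_p$ is simply connected for all $p$ of arity greater than $N$. A finite complete set exists if and only if all but finitely many $\Delta_p$ are simply connected. Its existence is therefore independent of the finite presentation.
\end{corollary}

\section{Constraint groups and Koszulness}

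From now on, a \emph{quadratic} operad is one with a finite non-$\Sigma$ presentation in which generators have arity two, relations have arity three, and no relation is redundant, that is, $\G(3)$ is a forest. Let $\bk$ be $\ZZ$ or a field.

The augmented chain complex of $\Delta_p$ is, up to a shift, the summand of the bar construction of $\bk\cL$ spanned by the trees with composite $p$. The usual characterization of Koszul operads by their bar homology \cite{GK,LV} therefore reads
\begin{equation}\label{koszul}
\widetilde H_i(\Delta_p;\bk)=0\qquad\mbox{for all $p\in\cL(n)$ and $i\neq n-3$.}
\end{equation}
We call a quadratic operad satisfying~(\ref{koszul}) \emph{$\bk$-Koszul}. By universal coefficients, $\ZZ$-Koszul means Koszul over every field. We also recall from \cite{GK,LV} that, for the linear span $\cP$ of any quadratic operad over a field, the top homology of the bar construction in arity $n$ has dimension $\dim\cP^!(n)$.

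Call a group $\Pi$ \emph{$\bk$-perfect} if $H_1(\Pi;\bk)=0$, and \emph{$\bk$-superperfect} if also $H_2(\Pi;\bk)=0$.

\begin{theorem}\label{count}
Let $\cL$ be quadratic. Its constraint groups of arity four are free, of total rank $\dim\cP^!(4)$. The least cardinality of a complete set is
\[
\dim\cP^!(4)+\sum_{n\geq5}\ \sum_{p\in\cL(n)}w(\pi_1\Delta_p).
\]
If $\cL$ is $\bk$-Koszul, then $\Gamma_p$ is $\bk$-perfect in arity five and $\bk$-superperfect in all higher arities.
\end{theorem}

\begin{proof}
The graphs $\G(2)$ and $\G(3)$ are forests. In higher arities $\Delta_p$ is connected and $\Gamma_p\cong\pi_1\Delta_p$, by Proposition~\ref{pi1}. In arity four $\Delta_p$ is a graph, so $\Gamma_p$ is free, and its rank is that of the top homology. The formula now follows from Theorem~\ref{exact}. The last assertion follows from~(\ref{koszul}), since $H_i(\Delta_p;\bk)\to H_i(\pi_1\Delta_p;\bk)$ is onto for $i=1,2$.
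\end{proof}

\begin{example}\label{dias}
The operad for Loday's digebras has four operations of arity four, and $\dim\cP^!(4)=14$ \cite[Example~18]{MS}. Choose free bases of the four constraint groups. One of them contains two distinct elements $x,y$. Replace these by $x^3(xy)^{-2}$ and $y^5(xy)^{-2}$. The matrix of exponent sums has determinant $-1$, so the fourteen paths are still a basis of the integral coherence constraints of arity four. But
\begin{equation}\label{ico}
\langle x,y\mid x^3=y^5=(xy)^2\rangle
\end{equation}
is the binary icosahedral group, of order $120$. By Theorem~\ref{exact}, these paths are not complete, even together with all closed paths of other arities.
\end{example}

\section{Operads associated with graded categories}

A \emph{graded category} is a category $M$ with an additive length function $\ell$ on morphisms, taking nonnegative integer values, such that only identities have length zero and there are finitely many morphisms of each length. We compose from left to right. Morphisms of length one are \emph{generators}.

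For a non-identity morphism $m$, let $\Delta_m$ be the complex whose $d$-simplices are the factorizations of $m$ into $d+2$ non-identity morphisms. It is the classifying space of the following category of factorizations. Objects are pairs $(v,w)$ of non-identity morphisms with $vw=m$. An arrow $(v,w)\to(v',w')$ is a morphism $z$ with $v'=vz$ and $w=zw'$. We call $m$ \emph{spherical} if $\Delta_m$ is $(\ell(m)-3)$-connected.

\begin{lemma}\label{comb}
Suppose that $\Delta_m$ is nonempty for $\ell(m)\geq2$ and connected for $\ell(m)\geq3$. Then there is a quadratic operad $\cL_M$ with distinct operations $p(m)$ of arity $\ell(m)+1$, one for each non-identity morphism $m$, such that $\Delta_{p(m)}\cong\Delta_m$ and all other $\Delta_p$ are contractible.
\end{lemma}

\begin{proof}
Take a binary symbol for each generator of $M$. For each morphism of length two, list its factorizations $a_1b_1,\dots,a_sb_s$ and impose
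\[
a_i(b_i(x,y),z)=a_{i+1}(b_{i+1}(x,y),z),\qquad1\leq i<s.
\]

By induction on length, every morphism is a product of generators. So each simplex of $\Delta_m$ is a face of a word in the generators representing $m$. Any two such words are connected by the moves $a_ib_i\leftrightarrow a_{i+1}b_{i+1}$. This is clear in length two. In greater length it holds by induction for words sharing a vertex of $\Delta_m$, and then for all words because $\Delta_m$ is connected.

Call an inner edge of a term \emph{active} if it joins a vertex labelled $a$ to its left child, labelled $b$, and $ab$ is defined in $M$. The relations preserve the tree and its set of active edges. Cutting all inactive inner edges splits the tree into left combs, each carrying a composable word. By the previous paragraph, two terms are equal in $\cL_M$ exactly when they have the same tree, the same active edges, and the same product on each comb.

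Apply this description to the labels of a simplex of $\Delta_p$. The simplex amounts to a nonempty set of inner edges of the tree of $p$, with a factorization of the morphism on each comb at the chosen edges. Thus $\Delta_p$ is the join of the complexes $\Delta_m$ of the combs and the full simplex on the inactive inner edges. If there is an inactive inner edge, this is a cone. Otherwise $p$ is a single comb, with product $m$, and we call it $p(m)$.
\end{proof}

A finite ranked poset is a graded category. For $m=(a<b)$, the complex $\Delta_m$ is the order complex of the open interval $(a,b)$.

\begin{example}\label{hemi}
Attach three squares to the complete graph on four vertices, along its three cycles of length four. The result is the projective plane. Let $M$ be its poset of cells with a least and a greatest element added. The operad $\cL_M$ has $31$ generators and $24$ relations. The seven morphisms of length three have circles as their complexes, and the one of length four has ${\mathbb R}P^2$. So $\cL_M$ is Koszul over every field of characteristic different from two, and $\dim\cP^!(4)=7$. By Theorem~\ref{count}, eight diagrams are needed.

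The failure can be seen directly. On rational vector spaces, let all $31$ functors be the tensor product and all $24$ isomorphisms be $-\id$. A closed path commutes if and only if its length is even. The components of $\G(4)$ that contain cycles are three octagons and four hexagons, so all diagrams in four variables commute. But $\G(5)$ contains the adjacency graph of the flags of our surface. This has an odd cycle because the surface is not orientable.
\end{example}

We need a classical fact, compare~\cite{Ke}.

\begin{lemma}\label{acyclic}
A finitely presented $\bk$-superperfect group $\Pi$ is the fundamental group of a finite $\bk$-acyclic simplicial complex of dimension at most three.
\end{lemma}

\begin{proof}
Let $X$ be a finite presentation complex. Hopf's exact sequence
\[
\pi_2X\otimes\bk\to H_2(X;\bk)\to H_2(\Pi;\bk)\to0
\]
shows that the free $\bk$-module $H_2(X;\bk)$ has a basis of spherical classes. Attach $3$-cells along them, and pass to a homotopy equivalent finite simplicial complex of the same dimension.
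\end{proof}

\begin{proposition}\label{single}
Let $n\geq5$, and let $\Pi$ be a finitely presented group which is $\bk$-perfect if $n=5$ and $\bk$-superperfect if $n\geq6$. There is a finite ranked poset $M$ such that $\cL_M$ is $\bk$-Koszul, one constraint group of arity $n$ is $\Pi$, and all other constraint groups of arity at least five are trivial.
\end{proposition}

\begin{proof}
Take a triangulated presentation complex if $n=5$, and the complex of Lemma~\ref{acyclic} otherwise. A regular neighbourhood of it in a Euclidean space of large dimension is a compact combinatorial manifold with boundary. Let $Z$ be the $(n-3)$-skeleton of this manifold. Then $\pi_1Z=\Pi$ and $\widetilde H_i(Z;\bk)=0$ for $i<n-3$.

Let $M$ be the poset of simplices of $Z$, including the empty one, with a greatest element $\hat1$ added. The morphism $\emptyset<\hat1$ has length $n-1$, and its complex is a subdivision of $Z$. For every other morphism, of length $\ell$, the complex subdivides either the boundary of an $(\ell-1)$-simplex or the link of a nonempty simplex of $Z$. Such a link is the $(\ell-2)$-skeleton of a sphere or ball of larger dimension. All these morphisms are spherical, and Lemma~\ref{comb} finishes the proof.
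\end{proof}

We can now determine when homology suffices. A group is \emph{locally $\bk$-indicable} if it has no nontrivial finitely generated $\bk$-perfect subgroup. For $\bk=\QQ$ this is ordinary local indicability. For $\bk=\ZZ$ the class contains all residually solvable groups.

\begin{theorem}\label{range}
{\rm(i)} Let $\langle B;K\rangle$ be any presentation that is finite in each arity, and let $\cB_p$ span $H_1(\Gamma_p;\bk)$ for every $p$. If the automorphism groups of all objects of $\cC$ are locally $\bk$-indicable, then every structure on $\cC$ in which the members of $\cB$ commute is coherent. For a $\bk$-Koszul operad, $\dim\cP^!(4)$ diagrams of arity four therefore suffice on such categories.

{\rm(ii)} Let $\Pi$ be any group that is not locally $\bk$-indicable. Some $\bk$-Koszul operad has an incoherent structure, on a groupoid whose automorphism groups are $\Pi$ or trivial, in which all closed paths of arity at most four commute.
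\end{theorem}

\begin{proof}
(i) We use induction on the arity. By Lemma~\ref{holonomy}, objects $X_1,\dots,X_n$ give a homomorphism $\Gamma_p\to\Aut(\Phi_t(X_1,\dots,X_n))$. Its image is finitely generated because $\G_p$ is finite. The image is $\bk$-perfect because $\cB_p$ is killed. Hence it is trivial. The last sentence follows from Theorem~\ref{count}.

(ii) Let $\Pi'\subset\Pi$ be a nontrivial $\bk$-perfect subgroup with $g<\infty$ generators. The exponent sums of finitely many of its relators already span $\bk^g$. So $\Pi'$ is a quotient of a finitely presented $\bk$-perfect group. Realize that group as $\Gamma_p$ in arity five by Proposition~\ref{single}, and apply Lemma~\ref{test} to $\Gamma_p\to\Pi'\subset\Pi$.
\end{proof}

\section{The constraint groups of Koszul operads}

To place infinitely many groups in one finitely presented operad, we use finite automata. A tuple of words of equal length is read as one word over the product alphabet. A relation between words of equal length is \emph{regular} if the resulting language is accepted by a finite automaton. Relations defined from regular ones by first-order formulas are regular, and automata for them can be computed~\cite{KN}.

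\begin{definition}
An \emph{automatic poset} is a regular set $T$ of nonempty words with a regular partial order whose chains have bounded cardinality. Thus $T$ is the disjoint union of the finite posets $T_n$ of words of length $n$. A \emph{map} of automatic posets is a monotone, length-preserving map with regular graph.
\end{definition}

Topological terms applied to a poset refer to its order complex. We shall realize the components of any automatic poset as decomposition complexes. The remaining complexes are controlled by the following standard lemma, a special case of Brown's collapsing argument~\cite{Br}.

\begin{lemma}\label{shell}
Let $M$ be a graded category with a terminating system of rewriting rules $ab\to a'b'$ on words in its generators. Suppose that the rules hold in $M$, and that each morphism is represented by exactly one irreducible word. Then all non-identity morphisms are spherical.
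\end{lemma}

\begin{proof}
The facets of $\Delta_m$ are the words representing $m$. Order them so that rewriting always leads to an earlier word. A face of a word is given by a set of cuts, which divide the word into blocks. The facets containing this face are obtained by replacing blocks with words having the same products. So the face lies in no earlier facet exactly when all blocks are irreducible, that is, when there is a cut at every position where a rule applies. The order is therefore a shelling, and $\Delta_m$ is homotopy equivalent to a wedge of spheres of dimension $\ell(m)-2$.
\end{proof}

\begin{proposition}\label{automatic}
Let $T$ be an automatic poset whose chains have at most $h$ elements. There is a graded category $M$ which has, for each $n$ and each component $C$ of $T_n$, a morphism $m_C$ of length $n+h+2$ with $\Delta_{m_C}\simeq C$, and in which all other non-identity morphisms are spherical. The presentation of $\cL_M$ can be computed from $h$ and automata for $T$.
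\end{proposition}

\begin{proof}
The height of $t\in T$ is the largest cardinality of a chain with top $t$. For nonempty $J\subset[h]$, a \emph{$J$-chain} is a chain $(t_a)_{a\in J}$ in which $t_a$ has height $a$. Append an end marker to each $t_a$ and read the chain as a word over $A^J$, where $A$ is the alphabet of $T$ enlarged by the marker. The $J$-chains form a regular language. Because of the marker, it is accepted by a complete deterministic automaton with exactly one accepting state.

For nonempty $I\subset[h]$, run the automata of all nonempty $J\subset I$ in parallel on words over $A^I$. We get an automaton with state set $S_I$, initial state $o_I$ and one accepting state $f_I$. It accepts exactly the $I$-chains, since subsets of chains are chains. For $J\subset I$, the projections $s\mapsto s|_J$ of states and $v\mapsto v|_J$ of words respect transitions, initial states and accepting states.

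\smallskip\noindent{\it The category.\/}
The objects of $M$ are the triples $(J,I,s)$ with $\emptyset\neq J\subset I\subset[h]$ and $s\in S_I$, the triple $\hat0=(\emptyset,[h],o_{[h]})$, and an object $\hat1$. Apart from the identities of $\hat0$ and $\hat1$, the morphisms are as follows.
\begin{itemize}
\item[(a)] Let $J\subset J'\neq\emptyset$ and $I\supset I'$. A morphism $(J,I,s)\to(J',I',s')$ is a possibly empty word $v$ over $A^{I'}$ leading from $s|_{I'}$ to $s'$. Its length is $|J'\setminus J|+|I\setminus I'|+|v|$.
\item[(b)] Let $J\neq\emptyset$. A morphism $(J,I,s)\to\hat1$ is a possibly empty word $w$ over $A^J$ leading from $s|_J$ to $f_J$. Its length is $|I\setminus J|+|w|+1$.
\item[(c)] There is one morphism $m_C:\hat0\to\hat1$, of length $n+h+2$, for each component $C$ of each $T_n$.
\end{itemize}
For $v:\hat0\to(J,I,s)$ and $w:(J,I,s)\to\hat1$, the word $v|_Jw$ is a $J$-chain. We let the composite be $m_C$, where $C$ contains this chain. In all other cases we project the two words to the alphabet of the composite and concatenate them. Lengths are additive. Associativity needs checking only for
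\[
\hat0\to(J,I,s)\to(J',I',s')\to\hat1.
\]
Here the two bracketings give a $J'$-chain and a subchain of it, which lie in the same component.

\smallskip\noindent{\it Morphisms of types {\rm(a)} and {\rm(b)}.\/}
There are four kinds of generators: $u_a$, which adds $a$ to $J$; $d_a$, which deletes $a$ from $I$; single letters; and $e:(J,J,f_J)\to\hat1$. We suppress their sources. A morphism of type (a) or (b) lies, with all its factorizations, in one of the full subcategories $M\setminus\hat1$ and $M\setminus\hat0$. We apply Lemma~\ref{shell} to each of these.

In $M\setminus\hat1$, order the kinds of generators by
\[
u_1<\dots<u_h<d_1<\dots<d_h<\mbox{letters}.
\]
The rules interchange two adjacent generators that are out of order. A letter is projected when it moves to the right past $d_a$, and two letters are never interchanged. Each morphism of type (a) has exactly one irreducible word. It lists $J'\setminus J$, then $I\setminus I'$, then the letters of $v$.

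In $M\setminus\hat0$, use in the same way the order
\[
d_1<\dots<d_h<\mbox{letters}<u_1<\dots<u_h,
\]
and add the rules $u_ae\to d_ae$. Both sides of such a rule are the morphism $(J,J\cup\{a\},f_{J\cup\{a\}})\to\hat1$ given by the empty word. Morphisms of type (a) again have unique irreducible words. An irreducible word ending in $e$ contains no $u_a$. So the unique irreducible word for a morphism of type (b) lists $I\setminus J$, then the letters of $w$, then $e$.

Both systems terminate, since each rule lowers the sequence of kinds lexicographically. Hence all non-identity morphisms of types (a) and (b) are spherical.

\smallskip\noindent{\it Morphisms of type {\rm(c)}.\/}
A factorization $(v,w)$ of $m_C$ through $(J,I,s)$ is the same as a triple $(c,I,v)$, where $c=v|_Jw$ is a $J$-chain in $C$, $I\supset J$, and $v$ is a word over $A^I$ such that $v|_J$ is a prefix of $c$. There is at most one arrow $(c,I,v)\to(c',I',v')$. It exists exactly when $c$ is a subchain of $c'$, $I\supset I'$, and $v|_{I'}$ is a prefix of $v'$. The maps
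\[
\rho(c,I,v)=c,\qquad\iota(c)=(c,[h],\mbox{empty word})
\]
are monotone, with $\rho\iota=\id$ and $\iota\rho\leq\id$. So $\Delta_{m_C}$ is homotopy equivalent to the poset of nonempty chains of $C$, and hence to $C$.

Lemma~\ref{comb} now applies. The presentation of $\cL_M$ involves only morphisms of length at most two, and these can be read from the automata.
\end{proof}

If all components of $T$ are $\bk$-acyclic, then $\cL_M$ is $\bk$-Koszul by~(\ref{koszul}). Apart from trivial groups, its constraint groups beyond arity four are the groups $\pi_1C$, where $C\subset T_n$ contributes in arity $n+h+3$.

\begin{example}\label{exponential}
The presentation complex of~(\ref{ico}) is acyclic. Let $P$ be the poset of simplices of a triangulation of it, and fix $d\geq1$. Put $T_n=P\times[d]^n$, with the second factor discrete, and take $h=3$. The resulting operad is Koszul over every field. The binary icosahedral group has weight one. So every complete set has at least $d^{\,n-6}$ members in each arity $n\geq7$, and this number is attained. By Corollary~\ref{finite}, no finite presentation of this operad has a finite complete set. Faster than exponential growth is impossible for a quadratic operad, since the number of edges of $\G(n)$ is at most exponential.
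\end{example}

To construct more general automatic posets we use some closure properties. Regular subposets are automatic, and so are the products $(T\times T')_n=T_n\times T'_n$. A \emph{point} is the automatic poset with one word of each length. Given a diagram $(T^\alpha,f_{\alpha\beta})$ of automatic posets over a finite poset, order the pairs $(\alpha,t)$, $t\in T^\alpha$, by
\[
(\alpha,t)\leq(\beta,t')\quad\mbox{if}\quad\alpha\leq\beta\mbox{ and }f_{\alpha\beta}(t)\leq t'.
\]
Recording $\alpha$ in every letter makes this an automatic poset. By Thomason's theorem~\cite{Th}, it is in each length naturally homotopy equivalent to the homotopy colimit of the diagram. We may therefore attach cylinders and cones along maps of automatic posets.

\begin{proposition}\label{select}
Let $Z_1,Z_2,\dots$ be a computable sequence of finite connected simplicial complexes of dimension at most three, with base vertices $z_i$. From a program for it one can compute an automatic poset $T$ such that, for some $n_1<n_2<\cdots$,
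\[
T_{n_i}\simeq(Z_i\times S^1)/(z_i\times S^1),
\]
and all other $T_n$ are contractible.
\end{proposition}

\begin{proof}
We first build an automatic poset that contains all the $Z_i$ among many unwanted pieces. We then make the unwanted pieces contractible.

After barycentric subdivision, the vertices of $Z_i$ are coloured by $[4]$ so that each simplex has distinct colours and $z_i$ has colour $1$. Number the vertices $0,\dots,m_i$, starting with $z_i$. Choose a Turing machine that prints these complexes in turn and announces the completion of $Z_i$ at time $n_i$. By making it idle, we arrange that $n_i>2^{m_i+1}$.

A \emph{table} of length $n$ is a family $D=(D_J)$ of subsets of $\ZZ/n$, indexed by the nonempty $J\subset[4]$. It is a word of length $n$ over $\{0,1\}^{15}$. Let $R$ be the discrete automatic poset of all tables. Let $D^i$ be the table of length $n_i$ given by
\[
D^i_J=\Big\{\sum_{v\in\sigma}2^v\ :\ \sigma\mbox{ is a simplex of $Z_i$ with colour set $J$}\Big\}.
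\]
Call the tables $D^i$ \emph{valid}. Validity is decidable in deterministic linear space: run the machine for $n$ steps and compare the table with the complex just completed, if there is one.

\smallskip\noindent{\it Step 1. A poset for each table.\/}
Let $F_n$ be the contractible poset $0\prec1\succ2\prec\cdots$ on $\{0,\dots,n-1\}$, and put $Y_n=R_n\times F_n^4$. Let $X_n$ consist of the triples $(D,x,J)$ with $(D,x)\in Y_n$ and $\emptyset\neq J\subset[4]$ such that
\begin{equation}\label{member}
\sum_{a\in I}x_a\in D_I\qquad\mbox{for all nonempty }I\subset J.
\end{equation}
Only triples with the same table are comparable, and
\[
(D,x,J)\leq(D,x',J')\quad\mbox{if}\quad x\preceq x',\ J\supset J',\ x|_{J'}=x'|_{J'}.
\]

We encode $(D,x)$ by marking the four positions $x_a$ in a word of length $n$ and writing down the \emph{shifted} sets $E_I=D_I-\sum_{a\in I}x_a$. Condition~(\ref{member}) becomes $0\in E_I$, a condition on the first letter. For comparable elements, $\delta=x'-x$ lies in $\{-1,0,1\}^4$. Equality of their tables means that each $E'_I$ is the cyclic shift of $E_I$ by $-\sum_{a\in I}\delta_a$, which is a regular condition for each $\delta$. So $X$ and $Y$ are automatic posets. The projection $X\to Y$ and the inclusion $R\to Y$, $D\mapsto(D,0)$, are maps of automatic posets.

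Let $X_D$ be the part of $X$ with table $D$. For $D=D^i$, uniqueness of binary expansions shows that~(\ref{member}) holds exactly when $x_a=2^{v_a}$ for $a\in J$, where $v_a$ has colour $a$ and the $v_a$ span a simplex of $Z_i$. This defines an order-reversing map from $X_D$ to the poset of simplices of $Z_i$. Let $\sigma$ be a simplex with colour set $J_\sigma$, and consider the preimage of the set of simplices containing $\sigma$. On it, $(D,x,J)\mapsto(D,x,J_\sigma)$ is a monotone retraction, greater than or equal to the identity, onto a copy of $F_n^{4-|J_\sigma|}$. So the preimage is contractible, and Quillen's fibre lemma \cite[Proposition~1.6]{Qu} gives
\[
X_{D^i}\simeq Z_i.
\]
Let $X^0\subset X$ be defined by $x=(1,0,0,0)$ and $J=\{1\}$. It meets $X_{D^i}$ in one point, which corresponds to $z_i$.

\smallskip\noindent{\it Step 2. Sorting the tables.\/}
By tape compression, validity is decided by a deterministic machine that stays on the $n$ cells of its input. Its configurations are words of length $n$, and the successor map $\kappa\mapsto\kappa^+$ is regular. A halting configuration is its own successor. Choose $b$ so that there are fewer than $b^n$ configurations of length $n$.

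Form a graph with vertices $\yes$, $\no$ and $(\kappa,t)$, where $0\leq t<b^n$ is written with $n$ digits in base $b$. Join $(\kappa,t)$ to $(\kappa^+,t+1)$ if $t<b^n-1$. Join $(\kappa,b^n-1)$ to $\yes$ if $\kappa$ is accepting, and to $\no$ otherwise. This graph consists of two trees. Its vertices and edges, ordered by incidence, form the length $n$ part of an automatic poset $W$. Let $R\to W$ send $D$ to its initial configuration with $t=0$.

Let $Y'$ be the homotopy pushout of $Y\leftarrow R\to W$. Since $R_n\to Y_n$ is a homotopy equivalence, $Y'_n$ has two components $Y_\yes$ and $Y_\no$, both contractible. The composite $j:X\to Y\to Y'$ sends $X_D$ into $Y_\yes$ if $D$ is valid, and into $Y_\no$ otherwise.

\smallskip\noindent{\it Step 3. Removing the invalid tables.\/}
For $U=X$ or $U=X^0$, form an automatic poset $V(U)$ from $U\times Y'$ by two attachments. Attach a cone on $U$ along $u\mapsto(u,\no)$. Attach a cylinder on $U$ along the two maps
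\[
u\mapsto(u,\yes)\qquad\mbox{and}\qquad u\mapsto(u,j(u)).
\]
Fix a length $n$. The cone together with $U_n\times Y_\no$ is contractible. Suppose that $D$ is invalid. Then $U_D\times Y_\yes$ is joined to the rest only by the cylinder on $U_D$, whose other end lies in $U_D\times Y_\no$. It deformation retracts to $U_D\times\{\yes\}$, and the cylinder then retracts to its other end. So invalid tables do not change the homotopy type.

If $D$ is valid, both ends of the cylinder on $U_D$ are attached to $U_D\times Y_\yes$. They are attached along sections of the projection to $U_D$, which is a homotopy equivalence. This piece therefore maps by a homotopy equivalence to $U_D\times S^1$. We obtain homotopy equivalences
\[
V(U)_n\longrightarrow\{*\}\ \sqcup\coprod_{D\in R_n\ {\rm valid}}U_D\times S^1,
\]
compatible with $X^0\subset X$. There is at most one valid table of each length. Hence the mapping cone $T$ of $V(X^0)\to V(X)$ has the required homotopy types. All the constructions are effective.
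\end{proof}

\begin{theorem}\label{classification}
Let $\bk$ be $\ZZ$ or a field. Suppose we are given
\begin{itemize}
\item[(i)] finitely many finitely presented $\bk$-perfect groups $\Theta_1,\dots,\Theta_s$, and
\item[(ii)] a computable sequence of finite presentations of $\bk$-superperfect groups $\Pi_1,\Pi_2,\dots$.
\end{itemize}
Then there is a finitely presented $\bk$-Koszul operad with distinct operations $q_1,\dots,q_s$ of arity five, and operations $p_1,p_2,\dots$ of strictly increasing arities at least six, such that
\[
\Gamma_{q_i}\cong\Theta_i,\qquad\Gamma_{p_i}\cong\Pi_i,
\]
and all other constraint groups of arity at least five are trivial.

Conversely, for every $\bk$-Koszul operad with at least one generator, the constraint groups of arity five form a list as in~{\rm(i)}, and those of higher arities form a list as in~{\rm(ii)}.
\end{theorem}

\begin{proof}
The converse follows from Theorem~\ref{count}, since the finite complexes $\Delta_p$ can be computed from the presentation.

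Given~(ii), we can compute $\bk$-acyclic complexes $Z_i$ of dimension at most three with $\pi_1Z_i\cong\Pi_i$. Indeed, $\bk$-acyclicity is decidable, so we can search through such complexes and through Tietze transformations of their edge-path presentations. The search ends by Lemma~\ref{acyclic}.

The space $(Z_i\times S^1)/(z_i\times S^1)$ has fundamental group $\Pi_i$ by van Kampen's theorem, and it is $\bk$-acyclic by the K\"unneth formula. Apply Proposition~\ref{select}, and then Proposition~\ref{automatic} with $h\geq2$. We get a graded category with morphisms of lengths $n_i+h+2\geq5$ whose complexes are $\bk$-acyclic and have fundamental groups $\Pi_i$. All its other non-identity morphisms are spherical.

Let $M$ be the disjoint union of this category and the posets given by Proposition~\ref{single} for $n=5$ and the groups $\Theta_i$. By Lemma~\ref{comb}, condition~(\ref{koszul}) and Proposition~\ref{pi1}, the operad $\cL_M$ has the stated properties.
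\end{proof}

\begin{corollary}\label{complexity}
Consider the following properties of a quadratic operad, given by its presentation:
\begin{itemize}
\item[(a)] the closed paths of arity four form a complete set;
\item[(b)] there is a finite complete set.
\end{itemize}
Property~{\rm(a)} is $\Pi^0_2$-complete and property~{\rm(b)} is $\Sigma^0_3$-complete. Both remain so when the operad is promised to be Koszul over every field.
\end{corollary}

\begin{proof}
By Theorem~\ref{exact}, (a) says that all groups $\Gamma_p$ of arity at least five are trivial, and (b) says that all but finitely many are. Triviality of a finitely presented group is a $\Sigma^0_1$ condition. This gives the upper bounds.

Let $W_e$ be the $e$-th recursively enumerable set of positive integers. By the Adian--Rabin construction~\cite{Ra}, one can compute from $(e,i)$ a finite presentation of a group that is trivial exactly when $i\in W_e$. If this group is not perfect, which is decidable, replace it by $A_5$. Then pass to the universal central extension, for which a finite presentation can be computed \cite[Section~3]{Bri}. The resulting group $\Pi_{e,i}$ is $\ZZ$-superperfect, and it is trivial exactly when $i\in W_e$.

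For $s=0$, the proof of Theorem~\ref{classification} computes from $e$ a $\ZZ$-Koszul operad realizing the sequence $(\Pi_{e,i})_i$. It satisfies (a) if and only if $W_e$ contains all positive integers, and (b) if and only if $W_e$ is cofinite. These conditions on $e$ are $\Pi^0_2$-complete and $\Sigma^0_3$-complete, respectively \cite[Chapter~IV]{So}.
\end{proof}

\end{document}
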